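\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal slope bounds and global stability for an epitaxial growth model]
{Optimal slope bounds and global stability for a continuum model of epitaxial growth with nonlocal elastic effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlocal fourth order equation
\[u_t=-\Big[2\pi L\,H(u_x)+\ln(u_{xx}+a)+\frac32(u_{xx}+a)^2\Big]_{xx}\]
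for a vicinal surface with period $L$, mean slope $a$ and slope $u_{xx}+a$. We allow all $a,L>0$ and every monotone initial profile, including those with facets and jumps. The solution is real analytic for $t>0$, and
$\exp(-Ct^{-3/5})\le u_{xx}+a\le Ct^{-1/5}$ for $t\le1$, with $C$ independent of the initial datum. Both exponents are optimal. Every solution converges to a steady state. For $a\le1$ the flat state attracts all solutions if and only if $L\le 3a+1/a$, and this criterion fails for every $a>1$. We also find the exact exponential rate of convergence to the flat state.
\end{abstract}

\maketitle

\section{Introduction}

A film grown on a slightly miscut crystal consists of terraces separated by atomic steps. Elasticity makes the steps attract at long range and repel at short range, and this competition decides whether a uniform train of steps survives or breaks into bunches. Starting from step flow models, Xiang \cite{X} (see also \cite{XE}) derived an equation for the height $h$ of the film. With normalized constants it reads
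\begin{equation}\label{h}
h_t=-\big[2\pi H(h_x)+(h_x^{-1}+3h_x)h_{xx}\big]_{xx},
\end{equation}
where $H$ is the Hilbert transform. The equation is singular at $h_x=0$.

We consider slopes with period $L>0$ and mean $a>0$. Replacing $h$ by $L^{-1}h(L^4t,Lx)$ and writing $h_x=u_{xx}+a$, we obtain on $I:=\R/\mathbb Z$
\begin{equation}\label{u}
u_t=-\mu_{xx},\qquad \mu:=2\pi L\,H(u_x)+\phi(v),\qquad v:=u_{xx}+a,\qquad \phi(\xi):=\ln\xi+\tfrac32\xi^2 .
\end{equation}
Let $K$ be convolution with $-2\ln|2\sin\pi x|$. Its Fourier multiplier is $1/|k|$ for $k\ne0$ and $0$ for $k=0$. Then $\mu=\phi(v)-LKv$, and \eqref{u} is the $L^2$ gradient flow of
\[
E(u):=\int_I\Phi(v)\dd x-\frac L2\int_I vKv\dd x,\qquad \Phi(\xi):=\xi\ln\xi+\tfrac12\xi^3\quad(\xi\ge0),
\]
where $E(u):=+\infty$ unless $0\le v\in L^3(I)$.

Weak solutions were constructed by Dal Maso, Fonseca and Leoni \cite{DFL}. Their uniqueness and time regularity were studied by Fonseca, Leoni and Lu \cite{FLL}. Gao, Liu and Lu \cite{GLL} obtained local smooth solutions and justified the continuum limit. The closest result to ours, and to our knowledge the strongest one on the dynamics, is due to Gao, Lu and Wang \cite{GLW}. They treat $L=1$, where $E$ is convex, and construct variational solutions for general data. Assuming $u_0\in D(\pd E)$ and $(u_0)_{xx}+a\ge c>0$, they show that $u$ stays bounded in $H^4$, that $v\ge c^*(u_0)>0$, and that $\|u(t)\|_{L^2}=O(e^{-2(\sqrt3-2\ln2)t})$. In the bunching regime, energy minimizers were studied by Luo, Xiang and Yip \cite{LXY}.

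\medskip

This paper has two goals. The first is to remove both assumptions on $u_0$ and the restriction on $L$, and to find the optimal bounds on the slope. The second is to decide when all solutions converge to the flat state, and how fast. The main obstacle for the first goal is that the energy method only gives $v\ge\exp(-Ct^{-7/10})$, and no maximum principle is available. For the second, the stability threshold lies in general beyond the range where $E$ is convex.

\medskip

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(I)$. The subscript $per_0$ indicates periodic functions of zero mean. The space of initial data is
\[X:=\{u\in L^2_{per_0}(I):\ u_{xx}+a\text{ is a nonnegative measure}\}.\]
It corresponds to all nondecreasing profiles $h$ and, by mollification, is the $L^2$ closure of $D(E):=\{E<+\infty\}$. Fix $\omega\ge0$ such that $L/|k|\le\sqrt3+\omega(2\pi k)^{-4}$ for all integers $k\neq0$. Then
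\begin{equation}\label{omega}
L\langle Kz_{xx},z_{xx}\rangle\le\sqrt3\|z_{xx}\|^2+\omega\|z\|^2\qquad\text{for }z\in H^2(I).
\end{equation}
For $L=1$ one can take $\omega=0$, and the next definition is then the one in \cite{GLW}.

\begin{defn}
An evolution variational inequality (EVI) solution with datum $u_0\in X$ is a curve $u\in C([0,\infty);L^2_{per_0}(I))$, locally absolutely continuous on $(0,\infty)$, such that $u(0)=u_0$ and
\begin{equation}\label{evi}
\frac12\ddt\|u-z\|^2\le E(z)-E(u)+\frac\omega2\|u-z\|^2\qquad\text{for all }z\in D(E)\text{ and a.e. }t>0 .
\end{equation}
\end{defn}

Our results are the following.

\begin{thm}\label{main1}
Let $a,L>0$ and $u_0\in X$. There is a unique EVI solution $u$. It is real analytic on $(0,\infty)\times I$ and solves \eqref{u} classically there. Moreover, there are constants $C=C(a,L)$ and $C_k=C_k(a,L)$ such that:
\begin{enumerate}[(i)]
\item For all $0<t\le1$ and $x\in I$,
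\[\exp(-Ct^{-3/5})\le v(t,x)\le Ct^{-1/5}.\]
\item For $t\ge1$ we have $C^{-1}\le v\le C$, and $\|u(t)\|_{H^k}\le C_k$ for every $k$.
\item The exponents in (i) are optimal. If $(u_0)_{xx}+a=a\delta_0$, then
\[\liminf_{t\to0}t^{1/5}\max_I v(t)>0,\qquad \limsup_{t\to0}t^{3/5}\ln\frac1{\min_I v(t)}>0 .\]
\end{enumerate}
\end{thm}

Set $L_a:=\phi'(a)=3a+1/a$. We call the flat state $u\equiv0$ \emph{globally attracting} if $u(t)\to0$ for every $u_0\in X$.

\begin{thm}\label{main2}
Let $a,L>0$.
\begin{enumerate}[(i)]
\item Every solution converges to a steady state as $t\to\infty$, in every $H^k(I)$.
\item If $L\le2\sqrt3$, the flat state is globally attracting.
\item If $a\le1$, the flat state is globally attracting if and only if $L\le L_a$.
\item If $a>1$, there is $L'<L_a$ such that the flat state is not globally attracting for any $L>L'$.
\item Let $L<L_a$ and $\lambda:=16\pi^4(L_a-L)$. If $u(t)\to0$, there are $\alpha,\beta\in\R$ such that
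\[u(t)=e^{-\lambda t}(\alpha\cos2\pi x+\beta\sin2\pi x)+O(e^{-2\lambda t})\qquad\text{in every }H^k(I).\]
There are smooth data for which $u(t)\to0$ and $(\alpha,\beta)\ne(0,0)$.
\end{enumerate}
\end{thm}

In particular, for $L=1$ every monotone profile becomes strictly monotone at once and flattens at the rate $16\pi^4(3a+1/a-1)>3800$. The rate in \cite{GLW} is $2(\sqrt3-2\ln2)<0.7$. The number $L_a$ is the threshold of linear stability, so (iii) and (iv) say that the linear and global thresholds coincide exactly when $a\le1$. We do not determine the exact range of global attraction for $a>1$.

The gradient flow setting is taken from \cite{GLW}. Instantaneous separation from a logarithmic singularity is well known for the Cahn--Hilliard equation \cite{MZ}. Analyticity and convergence are obtained by the standard methods of Angenent \cite{An} and Simon \cite{Si}. The main new arguments are those for the exponent $3/5$ and for the threshold. One part of the latter uses Jack's lemma \cite{J}, in the spirit of Wang's maximum principle argument for a nonlinear boundary problem \cite{W}. Related thresholds for free energies on the circle are obtained in \cite{MR} by a different method.

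\medskip

Section \ref{sec2} sets up the gradient flow and identifies the sub-differential. Section \ref{sec3} contains the regularity theory and the slope estimates, and proves Theorem \ref{main1}. Section \ref{sec4} studies steady states and proves Theorem \ref{main2}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $a$ and $L$.

\section{The gradient flow and its sub-differential}\label{sec2}

Since $\Phi''=\phi'\ge2\sqrt3$, inequality \eqref{omega} shows that $E+\frac\omega2\|\cdot\|^2$ is convex. Also
\begin{equation}\label{coercive}
E(u)\ge\tfrac14\|v\|_{L^3}^3-C .
\end{equation}
As $K$ is compact, it follows that $E$ is lower semi-continuous on $L^2_{per_0}(I)$. Its sub-differential $\pd E(u)$ consists of those $\zeta\in L^2_{per_0}(I)$ for which
\begin{equation}\label{sub}
E(z)\ge E(u)+\langle\zeta,z-u\rangle-\tfrac\omega2\|z-u\|^2\qquad\text{for all }z .
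\end{equation}
For such functionals the following is known; see \cite{B} and \cite[Theorems 2.4.15 and 4.0.4]{AGS}. Each $u_0\in\overline{D(E)}=X$ gives a unique EVI solution, which is locally Lipschitz on $(0,\infty)$. For every $t>0$ the right derivative $u_t$ exists and $-u_t\in\pd E(u(t))$. Moreover,
\begin{equation}\label{facts}
e^{-\omega t}\|u_t\|\text{ is nonincreasing},\qquad E(u(s))-E(u(t))=\int_s^t\|u_t\|^2 .
\end{equation}
If $\pd E(u_0)\neq\emptyset$, all of this holds up to $t=0$.

\begin{lem}\label{subdiff}
If $\zeta\in\pd E(u)$, then $v\in H^2(I)$, $v>0$ and $\zeta=\mu_{xx}$. The quantities $\|v\|_{H^2}$ and $\|1/v\|_{L^\infty}$ are bounded in terms of $E(u)$ and $\|\zeta\|$.
\end{lem}

\begin{proof}
Let $f\in H^2(I)$ solve $f_{xx}=\zeta$, and put $w:=f+LKv\in H^1(I)$. Apply \eqref{sub} to $u+\vep(z-u)$, use the convexity of $\Phi$ and let $\vep\to0$. We find that $v$ minimizes $\int_I(\Phi(\rho)-w\rho)$ among all $0\le\rho\in L^3(I)$ of mean $a$.

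The map $\phi:(0,\infty)\to\R$ is an increasing bijection. We can therefore add a constant to $f$ so that $\phi^{-1}(w)$ has mean $a$. By strict convexity, $\phi^{-1}(w)$ is the unique minimizer. Hence $v=\phi^{-1}(w)>0$ and $\mu=f$.

Since $v=a$ at some point and $\|Kv\|_{H^1}\le C\|v\|$, the function $\phi(v)=\mu+LKv$ is bounded in $H^1$ in terms of $E(u)$ and $\|\zeta\|$. This bounds $v$ in $H^1$ and away from zero. Then $Kv$, $\phi(v)$ and $v$ are bounded in $H^2$.
\end{proof}

Thus $v(t)>0$ and \eqref{u} holds for every $t>0$. The next lemma gives the first quantitative bounds.

\begin{lem}\label{first}
For $t\ge\frac12$, the quantities $\|v\|_{H^2}$ and $\|1/v\|_{L^\infty}$ are bounded by $C$. For $0<t\le1$,
\begin{equation}\label{short}
\|\mu_{xx}\|+\|\mu\|_{C^1}\le Ct^{-7/10},\qquad \mu\le Ct^{-2/5},\qquad v\le Ct^{-1/5},\qquad |Kv|\le C\ln(2/t).
\end{equation}
\end{lem}

\begin{proof}
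Let $z$ be the mollification of $u_0$ at scale $r\le1$. Then $z_{xx}+a\le C/r$, so $E(z)\le Cr^{-2}$. Since $|\hat u_0(k)|\le Ck^{-2}$, we also have $\|z-u_0\|^2\le Cr^3$. Integrating \eqref{evi} and using that $E$ decreases, we get $E(u(t))\le C(r^{-2}+r^3/t)$ for $t\le1$. The choice $r=t^{1/5}$ gives $E(u(t))\le Ct^{-2/5}$. By \eqref{facts},
\[\|\mu_{xx}(t)\|^2\le Ct^{-1}\big(E(u(t/2))-\inf E\big)\le Ct^{-7/5}.\]
For $t\ge\frac12$, the same argument on $[t-\frac14,t]$ gives $\|\mu_{xx}\|\le C$, and Lemma \ref{subdiff} applies.

Let $t\le1$. By \eqref{coercive}, $|Kv|\le C\|v\|_{L^3}\le Ct^{-2/15}$. Since $v=a$ somewhere, the bound on $\|\mu\|_{C^1}$ follows. Suppose that $M:=\max\mu$ exceeds a large multiple of $t^{-2/5}$. By Taylor's formula at the maximum point, $\mu\ge M/2$ on an interval of length $\min\{1,c(Mt^{7/10})^{2/3}\}$. There $v\ge c\sqrt M$. As $\int_Iv=a$, we obtain $M\le Ct^{-2/5}$, and then $v\le Ct^{-1/5}$. The last bound in \eqref{short} follows by splitting the convolution at distance $t^{1/5}$.
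\end{proof}

\section{Higher regularity and optimal positivity}\label{sec3}

\subsection{Analyticity}

\begin{lem}\label{analytic}
The solution is real analytic on $(0,\infty)\times I$, and $\|u(t)\|_{H^k}\le C_k$ for $t\ge1$.
\end{lem}

\begin{proof}
\emph{Step 1.} By \eqref{u}, \eqref{omega} and $\phi'\ge2\sqrt3$, the difference $z(t):=u(t+\vep)-u(t)$ satisfies
\[\tfrac12\ddt\|z\|^2+\sqrt3\|z_{xx}\|^2\le\omega\|z\|^2 .\]
Hence $v_t=-\mu_{xxxx}\in L^2_{loc}(0,\infty;L^2)$. The operator $K$ gains one derivative, so $\phi(v)=\mu+LKv$ gives first $v\in L^2_{loc}(0,\infty;H^3)$ and then $v\in L^2_{loc}(0,\infty;H^4)$. Thus, for all $t_0,T>0$, the function $v(t_0+\cdot)$ lies in the Banach algebra
\[\mathbb E:=H^1(0,T;L^2)\cap L^2(0,T;H^4)\subset C([0,T];H^2).\]

\emph{Step 2.} We use the parameter trick of \cite{An}. The map
\[\mathcal F(V,\alpha,\beta):=\big(V_t+\alpha\,\pd_x^4(\phi(V)-LKV)-\beta V_x,\ V(0)-v(t_0)\big)\]
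is analytic from $\{V\in\mathbb E:V>0\}\times\R^2$ to $L^2(0,T;L^2)\times H^2$. It vanishes at $V_{\alpha,\beta}(t,x):=v(t_0+\alpha t,x+\beta t)$, which depends continuously on $(\alpha,\beta)$ near $(1,0)$. At $(V_{1,0},1,0)$ its derivative in $V$ is
\[z\mapsto\big(z_t+\pd_x^4(bz-LKz),\,z(0)\big),\qquad b:=\phi'(V_{1,0})\in\mathbb E .\]
If the first component equals $f$, then $Z:=bz$ solves $b^{-1}Z_t+Z_{xxxx}=R$ with
\[\|R\|\le\|f\|+C(\|b_t\|+\|b\|_{H^3})\|Z\|_{H^2}+C\|Z\|_{H^3}.\]
Here $C$ depends on $b$. Test with $Z_t$, use $\|Z_{xxxx}\|\le\|R\|+C\|Z_t\|$, interpolate the $H^3$ norm and apply Gronwall's lemma. This gives $\|z\|_{\mathbb E}\le C(\|f\|_{L^2L^2}+\|z(0)\|_{H^2})$. The estimate is uniform when $(b,L)$ is replaced by $(1-\vartheta+\vartheta b,\vartheta L)$ with $\vartheta\in[0,1]$. By the method of continuity the derivative is an isomorphism.

The implicit function theorem now shows that $V_{\alpha,\beta}$ is analytic in $(\alpha,\beta)$. Evaluating at $t=T$, we see that $v$, and hence $u$, is analytic.

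\emph{Step 3.} For $t\ge\frac12$, Lemma \ref{first} bounds $v$ in $C^1$ and away from zero. The usual commutator estimate gives
\[\|\pd_x^{k+2}\mu-\phi'(v)\pd_x^{k+2}v\|\le C_k\|v\|_{H^{k+1}}.\]
By $v_t=-\mu_{xxxx}$ and interpolation, $y:=\|\pd_x^kv\|^2$ satisfies $y'+c_ky^{1+2/k}\le C_k$ for $k\ge1$. This bounds $y$ for $t\ge1$, independently of $y(\frac12)$.
\end{proof}

We will twice use the identity
\begin{equation}\label{second}
\frac12\ddt\|\mu_{xx}\|^2=-\int_I\phi'(v)v_t^2\dd x+L\langle Kv_t,v_t\rangle .
\end{equation}

\subsection{The optimal lower bound}

Where $\mu$ is close to $-m$, it changes on the time scale $e^{-m}$. On a time window of this length, $\mu$ is therefore almost frozen above the level $-m$. Below that level, its time average has an almost nonnegative fourth derivative, and this bounds the average from below. The work lies in passing from the average to a fixed time, which we do for a well chosen $m$.

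\begin{lem}\label{lower}
For $0<T\le1$ we have $\mu(T)\ge-CT^{-3/5}$.
\end{lem}

\begin{proof}
By \eqref{short} we may assume that $T$ is small. Put
\[A:=T^{-2/5},\qquad S:=T^{-3/5},\qquad N:=T^{-1/20},\qquad d:=T^{3/10}.\]
The letter $P$ denotes quantities of the form $CT^{-C}$. We call a quantity \emph{negligible} if its absolute value is at most $Pe^{-cN}$. Superscripts indicate times, so that $\mu^T=\mu(T)$.

On $[T/2,T]$, estimate \eqref{short} and $\phi(v)=\mu+LKv$ bound $\mu$, $v$ and $\ln v$ by $P$ in $C^1(I)$. They also give, for $M\ge0$,
\begin{equation}\label{levels}
\mu\le-M\ \Longrightarrow\ v\le Pe^{-M},\qquad\qquad \mu\ge-M\ \Longrightarrow\ v\ge e^{-M}/P .
\end{equation}
From \eqref{second}, \eqref{omega} and \eqref{short},
\begin{equation}\label{diss}
\int_{T/2}^T\!\int_I\phi'(v)v_t^2\le CT^{-7/5}.
\end{equation}

Let $x_0$ be a minimum point of $\mu^T$. We may assume $\mu^T(x_0)\le-S$. For $A/2\le m\le3A$, let $J_m$ be the component of $\{\mu^T<-m\}$ containing $x_0$. It is a proper arc, because $\max\mu^T\ge-C\ln(1/T)$. Taylor's formula at $x_0$ and \eqref{short} give $|J_m|\ge cT^{1/15}$.

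\medskip
\emph{Step 1. Choice of the time window.} For $m\in[A,2A]$ set $\tau:=e^{-m}$, $s:=T-\tau$ and
\[\bar\mu:=\frac1\tau\int_s^T\mu\dd t,\qquad g:=(\mu^s-\bar\mu)_{xx},\qquad F:=\bar\mu_{xxxx}=\frac{v^s-v^T}\tau .\]
We claim that for some such $m$, the intervals $J:=J_{m+N}\subset J':=J_{m-N}$ satisfy
\begin{equation}\label{choice}
\|g\|^2\le\frac CT,\qquad \frac1\tau\big\|\sqrt{v^s}-\sqrt{v^T}\big\|^2\le\frac CT,\qquad |J'\setminus J|\le d .
\end{equation}
Let $e(\tau):=\|\mu^{T-\tau}_{xx}\|^2$, and let $\bar e(\tau)$ be the mean of $e$ over $(0,\tau)$. Then $\|\bar\mu_{xx}\|^2\le\bar e$. We have $u^T-u^s=-\tau\bar\mu_{xx}$ and $E(u^s)-E(u^T)=\tau\bar e$. So \eqref{sub} at $u^s$ gives $\langle\mu^s_{xx},\bar\mu_{xx}\rangle\ge\bar e-\frac\omega2\tau\bar e$. Therefore
\[\|g\|^2\le e-\bar e+\omega\tau\bar e=\tau(\bar e\,'+\omega\bar e).\]
Since $|\mathrm dm|=\mathrm d\tau/\tau$, it follows that $\int_A^{2A}\|g\|^2\dd m\le CT^{-7/5}$. By Hardy's inequality and \eqref{diss},
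\[\int_A^{2A}\frac1\tau\big\|\sqrt{v^s}-\sqrt{v^T}\big\|^2\dd m\le4\int_{T/2}^T\big\|(\sqrt v)_t\big\|^2\dd t\le CT^{-7/5}.\]
Finally, $\int_A^{2A}|J_{m-N}\setminus J_{m+N}|\dd m\le2N$. As $T^{-7/5}/A=1/T$ and $N/A=o(d)$, Chebyshev's inequality proves the claim. We fix this $m$. Note that $|J'|\le2|J|$.

\medskip
\emph{Step 2. The frozen region.} Let $t\in[s,T]$. By \eqref{diss},
\begin{equation}\label{hell}
\|v^t-v^T\|^2+\big\|\sqrt{v^t}-\sqrt{v^T}\big\|^2\le P\tau .
\end{equation}
The Lipschitz bound on $v$ then gives $|v^t-v^T|\le P\tau^{1/3}$, and so
\begin{equation}\label{log}
\big|\mu^t-\mu^T-\ln(v^t/v^T)\big|\le P\tau^{1/3}.
\end{equation}
Suppose that $\max\{\mu^t(x),\mu^T(x)\}\ge-m+N/2$, and put $\kappa:=\min\{1,|\ln(v^t/v^T)(x)|\}$. On an interval of length $\kappa/P$ around $x$ we have $|\ln(v^t/v^T)|\ge\kappa/2$ and $\max\{v^t,v^T\}\ge\tau e^{N/2}/P$. Hence \eqref{hell} yields $\kappa^3\le Pe^{-N/2}$, and $\mu^t(x)-\mu^T(x)$ is negligible. In particular,
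\begin{equation}\label{ceiling}
\mu^t\le-m+N+1\qquad\text{and}\qquad |F|\le Pe^N\qquad\text{on }J'.
\end{equation}
Let $Q\subset J'\setminus J$ consist of two intervals of length $1/P$ at the ends of $J'$, on which $|\mu^T+m-N|\le1$. Then $\mu^t-\mu^T$ is negligible on $Q$. Also, by \eqref{levels} there is a negligible $\vep>0$ such that
\begin{equation}\label{sign}
F\ge-\vep\ \text{ on }J,\qquad\qquad F\le\vep\ \text{ on }J\cap\{\mu^s\le-m-N\}.
\end{equation}

\medskip
\emph{Step 3. The average satisfies $|\bar\mu|\le CS$ on $J$.} We know that $\bar\mu\le CA$ on $I$, that $\|\bar\mu_{xx}\|\le CT^{-7/10}$, and that $\bar\mu\ge-3A$ on $\pd J'$. Let $y\in\pd J'$ and $r:=T^{1/5}$. Then
\[CA\ge\bar\mu(y\pm r)\ge-3A\pm r\bar\mu_x(y)-Cr^{3/2}T^{-7/10},\]
and the last term is $CA$. So $|\bar\mu_x(y)|\le CS$. Since $d\le r$, we deduce that $|\bar\mu|\le CA$ and $|\bar\mu_x|\le CS$ on $\pd J$.

The cubic Hermite interpolant of $\bar\mu$ on $J=(y_1,y_2)$ is thus bounded by $CS$. The interpolation error at $x$ equals $F(\tilde x)(x-y_1)^2(x-y_2)^2/24$ for some $\tilde x\in J$. It is at least $-\vep$ by \eqref{sign}, and the bound follows.

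\medskip
\emph{Step 4. A weighted bound on $F$.} Let $\rho(x):=\dist(x,\pd J)$ and $J^\circ:=\{x\in J:\rho(x)\ge d\}$. We claim that
\begin{equation}\label{force}
\int_{J^\circ}\rho^{3/2}|F|\le CS|J|^{-3/2}.
\end{equation}
The function $f:=\bar\mu_{xx}+\frac\vep2(x-x_0)^2$ is convex on $J$. By Step 3, its averages against smooth bumps of width comparable to $|J|$ are $O(S|J|^{-2})$. So $|f|\le CS|J|^{-2}$ at three points of $J$ with mutual distances at least $c|J|$. By convexity, $f\ge-CS|J|^{-2}$ on $J$. We add a constant of this size to $f$, so that $f\ge0$.

Take $x\in J$ with $\mu^s(x)\ge-m-N$, and write $\rho=\rho(x)$. By \eqref{ceiling},
\[\int_{x-\rho}^{x+\rho}\mu^s_{xx}(y)\,(\rho-|y-x|)\dd y=\mu^s(x+\rho)+\mu^s(x-\rho)-2\mu^s(x)\le4N+2 .\]
Now $f=\mu^s_{xx}-g+O(S|J|^{-2})$ and $f_{xx}=F+\vep\ge0$. Using a cutoff function and \eqref{choice}, we obtain
\[\rho^{3/2}\int_{|y-x|\le\rho/4}(F+\vep)\le C\rho^{-1/2}\int_{|y-x|\le\rho/2}f\le C\big(N\rho^{-3/2}+T^{-1/2}+S|J|^{-2}\rho^{1/2}\big).\]
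For each $r=2^jd\le|J|$, $j\ge0$, boundedly many such intervals cover the set $\{r\le\rho\le2r,\ \mu^s\ge-m-N\}$. On the rest of $J^\circ$ we have $|F|\le\vep$. Summing over $j$ bounds the left side of \eqref{force} by
\[C\big(Nd^{-3/2}+T^{-1/2}\ln(1/T)+S|J|^{-3/2}\big).\]
As $Nd^{-3/2}=T^{-1/2}$ and $|J|\le1$, this proves \eqref{force}.

\medskip
\emph{Step 5. A local energy inequality.} Choose $\chi\in C_c^\infty(J')$ with $0\le\chi\le1$, $\chi=1$ on $J'\setminus Q$ and $\|\chi\|_{C^2}\le P$. With $R:=2\chi_x\mu_{xxx}+\chi_{xx}\mu_{xx}$ we have
\[\frac12\ddt\int\chi\mu_{xx}^2=-\int\chi\phi'(v)v_t^2+\int_QR\,\phi'(v)v_t-L\int(\chi\mu_{xx})_{xx}Kv_t .\]
We show that the last two terms have negligible integrals over $[s,T]$. The last term is at most $C\|(\chi\mu_{xx})_x\|\,\|v_t\|\le P(1+\|v_t\|^{3/2})$, because $\|\mu_{xxx}\|^2\le\|\mu_{xx}\|\,\|v_t\|$. By \eqref{diss} its integral is at most $P\tau^{1/4}$.

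On $Q$ we have $\beta/P\le\phi'(v)\le P\beta$, where $\beta:=e^{m-N}$. Interpolation on $Q$ gives $\|R\|_{L^2(Q)}^2\le P(1+\|v_t\|_{L^2(Q)})$. So, by \eqref{diss},
\[\int_s^T\!\int_Q\phi'(v)R^2\le P\beta\big(\tau+(\tau/\beta)^{1/2}\big)\le Pe^{-N/2}.\]
The Cauchy--Schwarz inequality and \eqref{diss} now handle the middle term. We conclude that, up to a negligible error,
\begin{equation}\label{local}
\int\chi(\mu^T_{xx})^2\le\int\chi(\mu^s_{xx})^2 .
\end{equation}

\medskip
\emph{Step 6. Conclusion.} Let $Y:=\mu^s-\mu^T$ and $W:=\|(\chi Y)_{xx}\|$. On $Q$ the function $Y$ is negligible, and by interpolation so is $\|Y_x\|_{L^2(Q)}$. Hence $\|(\chi Y)_{xx}-\chi Y_{xx}\|$ is negligible. Inequality \eqref{local} says that $\int\chi Y_{xx}^2\le2\int\chi Y_{xx}\mu^s_{xx}$, up to a negligible error. Writing $\mu^s_{xx}=\bar\mu_{xx}+g$ and integrating by parts, we get
\[W^2\le1+2\int_{J'}\chi YF+CT^{-1/2}W .\]
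We have $|\chi Y|\le W\dist(\cdot,\pd J')^{3/2}$. On $J^\circ$ this distance is at most $2\rho$. So by \eqref{force}, the integral over $J^\circ$ is at most $CS|J|^{-3/2}W$.

On $J'\setminus J^\circ$ the distance is at most $2d$. There we use the inequality
\[l\,(v^s-v^T)\le(4+|l|)\big(\sqrt{v^s}-\sqrt{v^T}\big)^2,\qquad l:=\ln(v^s/v^T),\]
which is a restatement of $\coth(|l|/4)\le1+4/|l|$. By \eqref{log}, \eqref{ceiling} and \eqref{choice}, the integral over $J'\setminus J^\circ$ is at most $CT^{-1}(1+d^{3/2}W)$. Since $T^{-1}d^{3/2}=T^{-11/20}\le S$, we arrive at
\[W^2\le CT^{-1}+CS|J|^{-3/2}W .\]
Hence $W\le CS|J|^{-3/2}$ and $|Y(x_0)|\le W|J'|^{3/2}\le CS$.

Finally, $\mu^s-\bar\mu$ is negligible on $\pd J'$ and has second derivative $g$. It is therefore $O(T^{-1/2})$ on $J'$. By Step 3, $\mu^T(x_0)=\mu^s(x_0)-Y(x_0)\ge-CS$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}
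Existence, uniqueness, analyticity and statement (ii) follow from Section \ref{sec2} and Lemma \ref{analytic}. Statement (i) follows from \eqref{short} and Lemma \ref{lower}, since $\ln v=\mu+LKv-\frac32v^2$.

For (iii), let $\varphi$ be the periodic extension of $x^2(1-x)^2$ from $[0,1]$, so that $\varphi_{xxxx}=24(1-\delta_0)$. As $t\to0$ we have $v(t)\to a\delta_0$ weakly as measures. Using $v_t=-\mu_{xxxx}$ and \eqref{short},
\[\int_I\varphi\, v(t)=24\int_0^t\Big(\mu(s,0)-\int_I\mu(s)\Big)\dd s\le Ct^{3/5}+24\int_0^t\big(-\min_I\mu(s)\big)\dd s .\]
At least half of the mass of $v(t)$ lies at distance at least $a/(4\max v(t))$ from $0$. So the left side is at least $c(\max v(t))^{-2}$. By Lemma \ref{lower} the right side is at most $Ct^{2/5}$, which gives $\max v(t)\ge ct^{-1/5}$.

By (i), the left side is also at least $ct^{2/5}$. Hence $\limsup_{s\to0}s^{3/5}(-\min\mu(s))>0$. Since $\ln v\le\mu+C\ln(2/s)$, the proof is complete.
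\end{proof}

\section{Steady states and long time behavior}\label{sec4}

A steady state is an analytic function $v>0$ of mean $a$ such that
\begin{equation}\label{steady}
\phi(v)=LKv+\text{const}.
\end{equation}
We first show that $v\equiv a$ whenever $a\le1$ and $L\le L_a$. Set
\[\theta:=2\pi x,\qquad\xi:=\frac va-1,\qquad\eta:=H\xi,\qquad q:=\frac1{1+3a^2},\qquad p:=1-2q\in(-1,\tfrac12].\]
Differentiating \eqref{steady} gives
\begin{equation}\label{steklov}
\xi_\theta=-n\eta,\qquad 0<n:=\frac L{\phi'(v)}\le\frac1{M_p(\xi)},\qquad M_p(\xi):=\frac{\phi'(v)}{L_a}=1+p\xi+\frac{q\,\xi^2}{1+\xi}.
\end{equation}
A direct computation shows that
\begin{equation}\label{tangent}
(1-p\xi)M_p(\xi)=1+\frac{1+p}2\,\frac{\xi^2}{1+\xi}\,(1-2p-p\xi).
\end{equation}

\subsection{Uniqueness of the steady state for $a\le1/\sqrt3$}

\begin{lem}\label{small}
If $a\le1/\sqrt3$ and $L\le L_a$, the only steady state is $v\equiv a$.
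\end{lem}

\begin{proof}
Here $-1<p\le0$. By \eqref{steklov} and \eqref{tangent},
\begin{equation}\label{below}
n\le1-p\xi,\qquad\text{with strict inequality where }\xi\ne0 .
\end{equation}
Suppose that $\xi\not\equiv0$. Let $G$ be the holomorphic function near the closed unit disc with $G(e^{i\theta})=\xi+i\eta$. Then $G(0)=0$ and $\Re G>-1$, so $B:=G/(1-pG/2)$ is holomorphic as well, and $B(0)=0$.

Let $z_0$ maximize $|B|$ on the circle, and put $\zeta:=zB'/B$ near $z_0$. Since $(\ln|B|)_\theta=-\Im\zeta$, at $z_0$ we have $\Im\zeta=0$ and $(\Im\zeta)_\theta\ge0$. The Schwarz and Hopf lemmas give $\zeta(z_0)>1$ unless $B$ is linear, in which case $\zeta\equiv1$. This is Jack's lemma \cite{J}.

With $\Xi:=G-pG^2/2$ we have $\zeta\,\Xi=zG'=\eta_\theta+in\eta$ on the circle. Taking imaginary parts,
\[n\eta=(1-p\xi)\eta\,\Re\zeta+\Im\zeta\,\Re\Xi .\]
If $\eta(z_0)\ne0$, this gives $n=(1-p\xi)\zeta$ at $z_0$. If $\eta(z_0)=0$, then $\eta_\theta=\zeta\,\Xi\ne0$ at $z_0$. Differentiating the identity then gives $n=(1-p\xi)\zeta+(\Im\zeta)_\theta/\zeta$ at $z_0$.

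In both cases \eqref{below} forces $\zeta(z_0)=1$ and $\xi(z_0)=0$. So $B$ is linear, and every point of the circle maximizes $|B|$. Hence $\xi\equiv0$, a contradiction.
\end{proof}

\subsection{Uniqueness of the steady state for $1/\sqrt3<a\le1$}

In this range \eqref{below} may fail, and we use an integral identity instead.

\begin{lem}\label{large}
If $1/\sqrt3<a\le1$ and $L\le L_a$, the only steady state is $v\equiv a$.
\end{lem}

\begin{proof}
Now $\frac14\le q<\frac12$, $0<p\le\frac12$ and $L\le4$. Suppose that $v$ is not constant. From here on we replace $(\xi,\eta)$ by $2p\,(\xi,\eta)$. We still have $\xi_\theta=-n\eta$ and $\xi>-2p\ge-1$. Since $0<2p(2p+\xi)\le1+\xi$, \eqref{steklov} gives
\begin{equation}\label{n1}
\frac1n\ge1+\frac\xi2+\frac{q\,\xi^2}{2p(2p+\xi)}\ge M(\xi):=M_{1/2}(\xi)=\frac1{4(1+\xi)}+\frac34(1+\xi).
\end{equation}
The function $M$ attains its minimum $1/\nu$ at $\xi_c$, where $\nu:=2/\sqrt3$ and $\xi_c:=1/\sqrt3-1$. In particular $n\le\nu$.

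\medskip
\emph{Step 1. We have $\xi\le8/5$.} Let $U:=v/a$ and $V:=\max U$. Equation \eqref{steady} reads
\[q\ln U+\tfrac{1-q}2U^2=\tfrac L{L_a}KU+c_0 .\]
Averaging and using Jensen's inequality, we get $c_0\le\frac{1-q}2V$. The kernel of $K$ is positive only for $|x|<\frac16$, where $2|\sin\pi x|\ge6|x|$. So its positive part has integral at most $\frac23$, and $KU\le\frac23V$. At a maximum point we obtain
\[\frac{1-q}2(V-1)\le\frac23-q\,\frac{\ln V}V ,\]
and in particular $V<4$. If $V\le2$, then $\xi\le1$. Otherwise $\ln V/V>\frac13$, the right side is at most $\frac7{12}$, and
\[\xi\le2(1-2q)(V-1)\le\frac73\cdot\frac{1-2q}{1-q}\le\frac{14}9<\frac85 .\]

\medskip
\emph{Step 2. Symmetry and monotonicity.} Translate $v$ so that its first Fourier coefficient is real. Then $z(\theta):=v(\theta)-v(-\theta)$ has no modes with $|k|\le1$. So \eqref{steady} gives $2\sqrt3\|z\|^2\le L\langle Kz,z\rangle\le2\|z\|^2$, and $z=0$. Thus
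\[\xi=\sum_{k\ge1}c_k\cos k\theta,\qquad\eta=\sum_{k\ge1}c_k\sin k\theta,\qquad\eta=K(n\eta).\]
On odd functions, regarded as functions on $(0,\pi)$, the operator $K$ has the positive kernel
\begin{equation}\label{kernel}
\frac1\pi\ln\frac{\sin((\theta+\vartheta)/2)}{|\sin((\theta-\vartheta)/2)|}.
\end{equation}
The compact self-adjoint operator $\sqrt nK\sqrt n$ on $L^2(0,\pi)$ has the eigenvalue $1$, with eigenfunction $\sqrt n\,\eta$. Its second eigenvalue is at most $\nu/2<1$. So $1$ is the top eigenvalue, and by positivity of the kernel $\eta$ has a strict sign on $(0,\pi)$. After shifting by $\pi$ if necessary, $\eta>0$ and $\xi$ is decreasing on $(0,\pi)$.

\medskip
\emph{Step 3. An integral inequality.} The functions $n\eta=-\xi_\theta$ and $\eta$ have the same first sine coefficient. That of $2\xi\eta=\Im(\sum c_ke^{ik\theta})^2$ is zero. Hence
\begin{equation}\label{poho}
\int_0^\pi\Big(n-1+\frac\xi2\Big)\eta\sin\theta\dd\theta=0 .
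\end{equation}
Define
\[\bar n(\xi):=\frac1{M(\max\{\xi,\xi_c\})},\qquad\delta:=\bar n(\xi)-n,\qquad\Theta(\xi):=\frac38\,\frac{\xi^3}{1+|\xi|}.\]
Then $\bar n$ is nonincreasing, $\bar n\le\nu$, and $\delta\ge0$ by \eqref{n1}. The function $\Theta$ is odd, increasing, and convex on $(0,\infty)$. Also $\Theta(1)=\frac3{16}$ and $\Theta(\frac85)<\frac35$. We claim that
\[1-\frac{1-\xi/2}{\bar n(\xi)}\le\Theta(\xi)\quad\text{for }\xi\ge-1,\qquad\text{with strict inequality for }\xi<0 .\]
For $\xi\ge\xi_c$ the left side equals $\frac38\xi^3/(1+\xi)$ by \eqref{tangent}, and the claim is clear. On $[-1,\xi_c]$ the left side is affine and the right side is concave. It remains to check $\xi=-1$, where $1-\frac{3\sqrt3}4<-\frac3{16}$.

Thus $n-1+\xi/2\le\Theta n-(1-\Theta)\delta$, strictly where $\xi<0$. Let $\Psi$ be an even primitive of $\Theta$. Inserting this in \eqref{poho} and using $n\eta=-\xi_\theta$, we obtain
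\begin{equation}\label{strict}
\int_0^\pi(1-\Theta(\xi))\,\delta\eta\sin\theta\dd\theta<\int_0^\pi\Psi(\xi)\cos\theta\dd\theta .
\end{equation}
The integrand on the left is nonnegative by Step 1. We will now prove the opposite inequality.

\medskip
\emph{Step 4. Reflection about $\pi/2$.} For $\theta\in(0,\pi/2)$ write $f_+:=f(\theta)$ and $f_-:=f(\pi-\theta)$, and denote positive parts by $[\,\cdot\,]^+$. The function $\sigma:=\xi_++\xi_-$ has zero mean on $(0,\pi/2)$, and
\[\int_0^\pi\Psi(\xi)\cos\theta=\int_0^{\pi/2}\sigma w,\qquad w:=\cos\theta\int_0^1\Theta\big(r\xi_+-(1-r)\xi_-\big)\dd r .\]
The last integral is nonincreasing in $\theta$ and vanishes at $\pi/2$. So $w$ is nonnegative and nonincreasing. Moreover, by convexity, $w(0)\le\frac12(\Theta(1)+\Theta(\frac85))<\frac25$. Let $\bar w$ be the mean of $w$. Then
\[0\le\int_0^\theta(w-\bar w)\le w(0)\,\frac2\pi\,\theta\Big(\frac\pi2-\theta\Big)\le\frac15\sin2\theta .\]
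An integration by parts gives
\begin{equation}\label{cheb}
\int_0^{\pi/2}\sigma w\le\frac15\,\Sigma,\qquad\Sigma:=\int_0^{\pi/2}[-\sigma_\theta]^+\sin2\theta .
\end{equation}

To estimate $\Sigma$, put $\Delta:=\eta_+-\eta_-=2\sum_{k\text{ even}}c_k\sin k\theta$, so that $\Delta=K(-\sigma_\theta)$. On even sine modes, $K$ has a positive symmetric kernel on $(0,\pi/2)$, namely a rescaling of \eqref{kernel}. Also $K\sin2\theta=\frac12\sin2\theta$. Hence $\int_0^{\pi/2}[\Delta]^+\sin2\theta\le\Sigma/2$. On the other hand, $n_+\le\bar n(\xi_+)\le\bar n(\xi_-)$, so
\[-\sigma_\theta=n_+\eta_+-n_-\eta_-\le\bar n(\xi_-)\Delta+\delta_-\eta_-\le\nu[\Delta]^++\delta_-\eta_- .\]
Therefore $(1-\nu/2)\Sigma\le\int_0^{\pi/2}\delta_-\eta_-\sin2\theta$. Since $1-\nu/2>\frac25$, \eqref{cheb} becomes
\[\int_0^\pi\Psi(\xi)\cos\theta\le\int_0^{\pi/2}\delta_-\eta_-\sin\theta\cos\theta .\]
Finally, $\xi$ is decreasing, exceeds $-1$ and has zero mean, so $\xi_-\le\theta/(\pi-\theta)\le2\theta/\pi$. Consequently $\Theta(\xi_-)\le(2\theta/\pi)^2\le1-\cos\theta$. The last integral is thus at most the left side of \eqref{strict}, a contradiction.
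\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of statement (i)]
By Theorem \ref{main1}, the orbit $\{v(t):t\ge1\}$ is precompact in every $H^k$ and bounded away from zero. By \eqref{facts}, $\|u_t\|\to0$. So the set of limit points is compact and consists of steady states with the same energy $E_\infty$.

We use the \L ojasiewicz--Simon inequality of \cite[Theorem 2]{FM} in the following special case. Let $\mathcal X$ be a Banach space continuously embedded in $L^2$. Let $\mathcal E$ be a $C^2$ function on an open subset of $\mathcal X$ whose $L^2$ gradient $\mathcal M$ is an analytic map into $\mathcal X$. Suppose that $\mathcal M(y_*)=0$ and that $\mathcal M'(y_*)$ is Fredholm of index zero. Then there are $Z>0$ and $\gamma\in[\frac12,1)$ such that $\|\mathcal M(y)\|_{\mathcal X}\ge Z|\mathcal E(y)-\mathcal E(y_*)|^\gamma$ near $y_*$.

Take $\mathcal X=H^2_{per_0}(I)$ and regard $E$ as a function of $y=v-a$. Its gradient $\mu-\int_I\mu$ is analytic where $v>0$. The derivative of the gradient is the sum of the isomorphism $f\mapsto\phi'(v)f-\int_I\phi'(v)f$ and the compact operator $-LK$. Covering the limit set by finitely many neighborhoods, we find $\gamma<1$ and $Z>0$ such that $\|u_t\|\ge Z(E(u)-E_\infty)^\gamma$ for large $t$. If $E(u(t))=E_\infty$ at some time, then $u$ is constant from that time on. Otherwise
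\[-\ddt(E(u)-E_\infty)^{1-\gamma}\ge(1-\gamma)Z\|u_t\|\]
for large $t$, so $\int_1^\infty\|u_t\|\dd t<\infty$. Hence $u(t)$ converges in $L^2$, and by precompactness in every $H^k$.
\end{proof}

\begin{proof}[Proof of statements (ii)--(iv)]
We have $\phi'>2\sqrt3$ except at one point. So a nonconstant steady state satisfies
\[2\sqrt3\|v-a\|^2<\langle\phi(v)-\phi(a),v-a\rangle=L\langle Kv,v\rangle\le L\|v-a\|^2 .\]
Together with (i), this proves (ii). The ``if'' part of (iii) follows from (i) and Lemmas \ref{small} and \ref{large}.

A solution with $E(u_0)<E(0)$ cannot converge to $0$. If $L>L_a$, the slope $a+\vep\cos\theta$ with small $\vep$ gives such a datum. This completes (iii).

For (iv), take $L=L_a$ and the slope $a+\vep\cos\theta+b\,\vep^2\cos2\theta$. Then
\[E(u_0)-E(0)=\vep^4\Big(\frac{\phi'(a)}8b^2+\frac{\phi''(a)}8b+\frac{\phi'''(a)}{64}\Big)+O(\vep^5).\]
The minimum of the bracket over $b$ is $9(1-a^2)/(32a^2L_a)$, which is negative for $a>1$. So $E(u_0)<E(0)$ for some $u_0$. This inequality persists for slightly smaller $L$, and for all larger $L$.
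\end{proof}

\begin{proof}[Proof of statement (v)]
Put $f:=v-a$. Choose $r>0$ such that $\phi'(a+y)-L\ge\frac34(L_a-L)$ for $|y|\le r$. As long as $\|f\|_{L^\infty}\le r$, we have $\langle\mu_x,f_x\rangle\ge\frac34(L_a-L)\|f_x\|^2$. Using also \eqref{second} and $\|v_t\|\ge4\pi^2\|\mu_{xx}\|$, we get
\begin{equation}\label{decay}
\|f\|_{L^\infty}\le C\|\mu_{xx}\|,\qquad\qquad\ddt\|\mu_{xx}\|^2\le-\frac32\lambda\|\mu_{xx}\|^2 .
\end{equation}
If $u(t)\to0$, this applies for all large $t$. Interpolating with Theorem \ref{main1}(ii), we obtain $f=O(e^{-2\lambda t/3})$ in every $H^k$.

The Fourier coefficients of $f$ satisfy, for $j\neq0$,
\[\ddt\hat f_j=-\lambda_j\hat f_j-(2\pi j)^4\hat R_j,\qquad\lambda_j:=(2\pi j)^4\Big(L_a-\frac L{|j|}\Big),\qquad R:=\phi(a+f)-\phi(a)-L_af .\]
Here $\lambda_{\pm1}=\lambda$ and $\lambda_j\ge j^4\lambda$. Also $\|R\|_{H^k}\le C_k\|f\|_{H^k}^2$ for $k\ge1$ and $t\ge1$. Duhamel's formula first gives $f=O(e^{-\lambda t})$ in every $H^k$. A second application gives the stated expansion.

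For the last claim, start from $f(0)=\vep\cos2\pi x$ with $\vep$ small. Then $\pd E(u_0)\ne\emptyset$ and $\|u_t(0)\|\le C\vep$. By \eqref{facts} and Lemma \ref{subdiff}, $f$ is continuous in $L^\infty$ up to $t=0$. So \eqref{decay} and a continuity argument give $\|f\|_{L^\infty}\le C\vep e^{-3\lambda t/4}$ for all $t\ge0$. Hence $|\hat R_1|\le C\vep^2e^{-3\lambda t/2}$, and $e^{\lambda t}\hat f_1(t)\to\vep/2+O(\vep^2)\ne0$.
\end{proof}

\end{document}
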